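\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thm2}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi2}{Definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Spa}[1]{\mathrm{Spa}(#1,#1^+)}
\newcommand{\Spd}[1]{\mathrm{Spd}(#1,#1^+)}
\newcommand{\Spo}[1]{\mathrm{Spo}(#1,#1^+)}
\newcommand{\Hub}[1]{(#1,#1^+)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\nm}[1]{\lVert #1\rVert}

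\title{Olivine Huber pairs and Berkovich spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G45, 14G22, 54D50}

\begin{document}
\begin{abstract}
We compute the topological space of the v-sheaf $\Spd{B}$ for every complete Huber pair over $\Zp$. We deduce a necessary and sufficient condition for it to agree with Gleason's olivine spectrum. The condition holds whenever $B$ is countably generated over $B^+$. It fails for a polynomial ring in uncountably many variables, which answers a question of Gleason in the negative. For one explicit Huber pair it is independent of ZFC.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
A complete Huber pair $\Hub{B}$ over $\Zp$ has an associated v-sheaf $\Spd{B}$ \cite[\S 18]{Ber}, whose open subsheaves are the open subsets of a topological space $|\Spd{B}|$. If $B$ is Tate, this space is Huber's $\Spa{B}$ \cite[\S 15]{Et}. In the presence of non-analytic points it usually has more points and more open subsets, and its definition as a quotient of a large perfectoid space does not say what they are.

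To build his theory of specialization maps, Gleason \cite{Gle} proposed an explicit model, the \textit{olivine spectrum} $\Spo{B}$. A point is a valuation $v\in\Spa{B}$ together with a continuous vertical generization $v^a$ of rank at most $1$. The topology is generated by the conditions $|a|_v\leq |b|_v\neq 0$ and $|a|_{v^a}<|b|_{v^a}$. Theorem 1 of \cite{Gle} provides a continuous bijection
\[
\pi:|\Spd{B}|\longrightarrow \Spo{B},
\]
and states that $\pi$ is a homeomorphism when $\Hub{B}$ is topologically of finite type over $(B_0,B_0)$ for a ring of definition $B_0\subseteq B^+$. Pairs for which $\pi$ is a homeomorphism are called \textit{olivine}. Tate pairs and certain pairs of valuation rings are olivine too, and $\pi$ is always a homeomorphism over the bounded locus \cite[Propositions 2.13, 2.27, 2.29]{Gle}. Gleason asks whether all complete Huber pairs are olivine \cite[Question 2.21]{Gle}, and points out that this is unknown already for $(\Fp[T_1,T_2,\dots],\Fp)$ \cite[Remark 2.23]{Gle}. The parts of \cite{Gle} on Grassmannians and kimberlites have since been extended in \cite{AGLR}, \cite{GL} and \cite{Gle26}, but we know of no later progress on this question.

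This article has three goals:
\begin{enumerate}
\item Describe $|\Spd{B}|$ with no hypothesis on $\Hub{B}$, and characterize the olivine pairs.
\item Answer Gleason's question, and classify the olivine pairs in some natural families.
\item Explain why the general characterization has to involve general topology.
\end{enumerate}

We now state the results. They are phrased in terms of two Hausdorff spaces.

\begin{defi2}
Let $\Hub{B}$ be a complete Huber pair over $\Zp$.
\begin{enumerate}
\item The \textit{Berkovich spectrum} $\M\Hub{B}$ is the set of continuous multiplicative nonarchimedean seminorms $m:B\to\R_{\geq0}$, $b\mapsto\nm{b}_m$, that are bounded by $1$ on $B^+$. It has the topology of pointwise convergence. A subset is \textit{invariant} if it is stable under $m\mapsto m^s$ for all real $s>0$. We write $[m]\in\Spa{B}$ for the class of $m$.
\item The \textit{calibrated spectrum} $\Y\Hub{B}$ is the set of $(v,m)\in \Spa{B}\times\M\Hub{B}$ such that $[m]$ is a vertical generization of $v$. Its topology is generated by the preimages of open subsets of $\M\Hub{B}$ and by the sets
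\[
W_{a\leq b}=\{|a|_v\leq|b|_v\neq0\},\qquad W_{a<b}=\{|a|_v<|b|_v\}\qquad(a,b\in B).
\]
We let $q:\Y\Hub{B}\to\Spo{B}$ be the surjection $(v,m)\mapsto(v,[m])$.
\item A subset of a Hausdorff space is \textit{compactly closed} if its intersection with every compact subset is closed. The space is \textit{compactly generated} if all such subsets are closed.
\end{enumerate}
\end{defi2}

\begin{thm2}\label{thm:main}
Let $\Hub{B}$ be any complete Huber pair over $\Zp$.
\begin{enumerate}
\item For $Z\subseteq\Spo{B}$, the set $\pi^{-1}(Z)$ is closed in $|\Spd{B}|$ if and only if $Z$ is stable under vertical specialization and $q^{-1}(Z)$ is compactly closed.
\item $\Hub{B}$ is olivine if and only if every invariant compactly closed subset of $\M\Hub{B}$ is closed.
\item All complete pairs topologically of finite type over $\Hub{B}$ are olivine if and only if $\M\Hub{B}$ is compactly generated.
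\end{enumerate}
\end{thm2}

The criterion in (2) involves neither perfectoid spaces nor valuations of higher rank. We use it to prove one sufficient and one necessary algebraic condition. For a prime $\fp$ of $B$, write $\kappa(\fp)$ and $\kappa^+(\fp)$ for the fraction fields of $B/\fp$ and $B^+/(\fp\cap B^+)$. ``Countable'' includes finite.

\begin{thm2}\label{thm:countable}
Let $\Hub{B}$ be a complete Huber pair over $\Zp$.
\begin{enumerate}
\item If $B$ is integral over a countably generated $B^+$-subalgebra, then $\Hub{B}$ is olivine.
\item If $\Hub{B}$ is olivine, then $\kappa(\fp)/\kappa^+(\fp)$ has countable transcendence degree for every open prime $\fp\subseteq B$.
\end{enumerate}
In particular, the discrete pair $(\Fp[T_\lambda]_{\lambda\in\Lambda},\Fp)$ is olivine if and only if $\Lambda$ is countable.
\end{thm2}

Part (1) imposes nothing on $B^+$. Since $B^+$ is open, any dense subring containing it equals $B$. So in the situation of \cite[Theorem 1]{Gle}, and also in the Tate case, $B$ is a finitely generated $B^+$-algebra, and (1) contains both results. The last assertion settles Gleason's test case positively and his question negatively. In the following two families the necessary condition is also sufficient.

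\begin{thm2}\label{thm:families}
\leavevmode
\begin{enumerate}
\item Let $K/k$ be an extension of discrete fields of characteristic $p$, with $k$ algebraically closed in $K$. Then $(K,k)$ is olivine if and only if $K/k$ has countable transcendence degree.
\item Let $\Hub{B}$ be a complete Huber pair over $\Zp$ such that $B^+$ contains a Noetherian ring of definition and $B^+/B^{\circ\circ}$ is countable. Suppose that $\overline{B}=B/\sqrt{B^{\circ\circ}\cdot B}$ has finitely many minimal primes. Then $\Hub{B}$ is olivine if and only if $\overline{B}$ is countable.
\end{enumerate}
\end{thm2}

In general neither implication of Theorem \ref{thm:countable} can be reversed (Example \ref{exa:converse}). The next result shows that any characterization of olivine pairs must decide compact generation for a large class of topological spaces, the $\N$-compact ones (Definition \ref{defi:Ncompact}). For a space $X$, let $B_X$ be the discrete ring of locally constant functions $X\to\Fp[T,T^{-1}]$, and let $B_X^+$ consist of those with values in $\Fp[T]$.

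\begin{thm2}\label{thm:universal}
If $X$ is $\N$-compact, then $(B_X,B_X^+)$ is olivine if and only if $X$ is compactly generated. There is an explicit $X$ for which $(B_X,B_X^+)$ is olivine if and only if the bounding number $\mathfrak{b}$ exceeds $\aleph_1$. If ZFC is consistent, it does not decide whether this pair is olivine.
\end{thm2}

Several ingredients come from earlier work. Testing the topology on products of points is the method of \cite[Lemma 2.18]{Gle}, and Lemma \ref{lem:rescale} plays the role of the elimination of an auxiliary variable in the proof of \cite[Proposition 2.19]{Gle}. The counterexample is a scale-invariant version of the classical proof that an uncountable power of $\R$ is not compactly generated \cite[Chapter 7, Problem J]{Kel}. For Theorem \ref{thm:families}(1) we adapt Poineau's proof \cite{Poi} that Berkovich spaces are Fr\'echet--Urysohn, a result obtained earlier by Favre \cite{Fav} over Laurent series fields. The space in the last part of Theorem \ref{thm:universal} is Gruenhage's \cite{Gru}.

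The paper is organized as follows.
\begin{enumerate}[I)]
\item The first section collects what we need on the olivine spectrum, compact generation and the Berkovich spectrum.
\item The second section studies the calibrated spectrum and proves Theorem \ref{thm:main}.
\item The third section proves Theorems \ref{thm:countable} and \ref{thm:families}.
\item The fourth section proves Theorem \ref{thm:universal}, and shows that the conditions in parts (2) and (3) of Theorem \ref{thm:main} are different.
\end{enumerate}

\section{The olivine spectrum and the Berkovich spectrum}
Throughout, $\Hub{B}$ is a complete Huber pair over $\Zp$. We fix a ring of definition $B_0\subseteq B^+$ and an ideal of definition $I=(i_1,\dots,i_d)\subseteq B_0$, possibly zero. We abbreviate $\M=\M\Hub{B}$ and $\Y=\Y\Hub{B}$. The set $\N$ contains $0$.

\subsection{Recollections on the olivine spectrum}
The points of $\Spa{B}$ of rank at most $1$ are the classes $[m]$ with $m\in\M$, and $[m]=[m']$ exactly when $m'=m^s$ for some $s>0$. So the points of $\Spo{B}$ are the pairs $(v,[m])$ with $(v,m)\in\Y$. Its topology is generated by the \textit{classical localizations} $\{|a|_v\leq|b|_v\neq0\}$ and the \textit{analytic localizations} $\{\nm{a}_m<\nm{b}_m\}$. One calls $(v,[m])$ a \textit{vertical specialization} of $(v',[m])$ when $v'$ is a vertical generization of $v$. Closed subsets of $\Spo{B}$ are visibly stable under vertical specialization.

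We identify the sets $|\Spd{B}|$ and $\Spo{B}$ through the functorial continuous bijection $\pi$ of \cite[Proposition 2.14]{Gle}. A subset is \textit{v-closed} if it is closed in $|\Spd{B}|$. Thus $\Hub{B}$ is olivine if and only if every v-closed subset is closed in $\Spo{B}$.

By a \textit{test map} we mean a map $\varphi:\Hub{B}\to\Hub{R}$ to a complete Tate Huber pair. It induces
\[
\varphi^*:\Spa{R}\to\Spo{B},\qquad z\mapsto(z\circ\varphi,\,z^a\circ\varphi),
\]
where $z^a$ is the rank $1$ generization of $z$.

\begin{lem}\label{lem:test}
A subset $Z$ is v-closed if and only if $(\varphi^*)^{-1}(Z)$ is closed for every test map $\varphi$.
\end{lem}
\begin{proof}
For $R$ Tate we have $|\Spd{R}|=\Spa{R}$ \cite[\S 15]{Et}, and $\varphi^*$ is the continuous map underlying $\Spd{R}\to\Spd{B}$. Conversely, the small v-sheaf $\Spd{B}$ is covered by a disjoint union of affinoid perfectoid spaces, and $|\Spd{B}|$ has the quotient topology \cite[\S 12]{Et}. Each member of the cover is given by a test map to one of its untilts.
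\end{proof}

\subsection{Compactly generated spaces}
All spaces in this subsection are Hausdorff. A continuous map $f:X\to X'$ is \textit{proper} if it is closed with compact fibers. Equivalently, every ultrafilter on $X$ whose image converges is itself convergent. Preimages of compact sets under proper maps are compact \cite[I, \S 10]{Bou}. A space is \textit{Fr\'echet--Urysohn} if every point in the closure of a subset is the limit of a sequence in that subset. This property passes to subspaces.

\begin{pro}\label{pro:cg}
\leavevmode
\begin{enumerate}
\item Compactly closed sets are preserved by preimages under continuous maps and by images under proper maps.
\item If $O\subseteq X$ is open and $C$ is compactly closed in $O$, then $C\cup(X\setminus O)$ is compactly closed in $X$.
\item Locally compact spaces and Fr\'echet--Urysohn spaces are compactly generated. So is a finite union of closed compactly generated subspaces.
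\item If $X'$ is compactly generated, so is its product with a locally compact space, and so is every space with a proper map to $X'$.
\end{enumerate}
\end{pro}
\begin{proof}
Claims (1) and (3) follow directly from the definitions, and (4) is \cite[Theorems 3.3.27 and 3.7.25]{Eng}. For (2), let $K\subseteq X$ be compact. Then $K\cap O$ is locally compact, so $(K\cap O)\setminus C$ is open in $K\cap O$ and hence in $K$.
\end{proof}

\subsection{Two properties of the Berkovich spectrum}
For a multiplicative nonarchimedean seminorm $m$ that is bounded by $1$ on $B^+$, put $\rho(m)=\max_j\nm{i_j}_m$. Then $m$ is bounded by $\rho(m)^n$ on $I^n$, so $m$ is continuous if and only if $\rho(m)<1$. For an ideal $\fa\subseteq B$, let $V(\fa)\subseteq\M$ be the closed set of seminorms vanishing on $\fa$.

\begin{lem}\label{lem:control}
Let $\Hub{A}\to\Hub{B}$ be a map of complete Huber pairs over $\Zp$, let $\fa\subseteq B$ be an ideal and let $S\subseteq B$ be a subset. Suppose that $B/\fa$ is integral over the subring generated by the images of $A$, $B^+$ and $S$. Then
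\[
V(\fa)\to\M\Hub{A}\times\R_{\geq0}^S\times[0,1),\qquad m\mapsto\big(m|_A,(\nm{s}_m)_{s\in S},\rho(m)\big)
\]
is proper. In particular, $V(\fa)$ is compactly generated in each of the following cases:
\begin{enumerate}[(i)]
\item $A=\Zp$ and $S$ is countable.
\item $\M\Hub{A}$ is compactly generated and $S$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\U$ be an ultrafilter on $V(\fa)$ with convergent image, and put $\nm{b}=\lim_\U\nm{b}_m\in[0,\infty]$. The elements with $\nm{b}<\infty$ form a subring containing $B^+$, $S$ and the image of $A$. A relation $b^n+\sum_{j<n}c_jb^j\in\fa$ gives $\nm{b}_m\leq\max(1,\nm{c_0}_m,\dots,\nm{c_{n-1}}_m)$ on $V(\fa)$. So this subring is $B$. The limit is therefore a multiplicative nonarchimedean seminorm that kills $\fa$, is bounded by $1$ on $B^+$, and has $\rho<1$. This proves that $\U$ converges in $V(\fa)$.

In case (i) the target is metrizable, as $\M(\Zp,\Zp)=[0,1)$. Both cases now follow from Proposition \ref{pro:cg}.
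\end{proof}

Analytic localizations define invariant open subsets of $\M$. Up to rescaling, they give arbitrarily small neighborhoods.

\begin{lem}\label{lem:rescale}
Let $m\in\M$, let $F\subseteq B$ be finite and let $\epsilon>0$. There is a finite intersection $N\subseteq\M$ of analytic localizations, containing $m$, such that every $m'\in N$ admits $s>0$ with
\[
\big|\,\nm{b}_{m'}^s-\nm{b}_m\big|<\epsilon\quad\text{for all }b\in F.
\]
\end{lem}
\begin{proof}
\textit{Case 1:} there is $c\in B$ with $\nm{c}_m\notin\{0,1\}$. We first require that $\nm{c}_{m'}$ be nonzero and lie strictly on the same side of $1$ as $\nm{c}_m$. There is then a unique $s>0$ with $\nm{c}_{m'}^s=\nm{c}_m$. For $b\in F$, choose rational numbers $\alpha,\beta$ with
\[
\nm{c}_m^\alpha<\nm{b}_m<\nm{c}_m^\beta
\]
and with both bounds within $\epsilon$ of $\nm{b}_m$; omit the lower bound if $\nm{b}_m=0$. We require the same inequalities of $m'$. They become analytic localizations after raising to a power and multiplying by a power of $c$. Being invariant, they also hold for $m'^s$.

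\textit{Case 2:} $m$ takes only the values $0$ and $1$. Write $F=F_0\sqcup F_1$ accordingly, and fix $n\geq1$. Define $N$ by the conditions
\[
\nm{a}_{m'}<1,\qquad 0<\nm{b}_{m'},\qquad \nm{a}_{m'}<\nm{b^n}_{m'},\qquad \nm{ab^n}_{m'}<1\qquad(a\in F_0,\ b\in F_1).
\]
For $m'\in N$ put $\lambda=\max_{b\in F_1}\big|\log\nm{b}_{m'}\big|$ and $\mu=\min_{a\in F_0}(-\log\nm{a}_{m'})$, where an empty maximum is $0$ and an empty minimum is $\infty$. The conditions say that $0\leq n\lambda<\mu\leq\infty$. Hence there is $s>0$ with $s\lambda\leq n^{-1/2}$ and $s\mu\geq n^{1/2}$: take $s=n^{-1/2}/\lambda$ if $\lambda>0$, and $s$ large otherwise. For $n$ large in terms of $\epsilon$, this gives the claim.
\end{proof}

\section{The calibrated spectrum}
\subsection{Basic properties}
Let $r:\Y\to\M$ be the second projection. It is surjective, since $([m],m)\in\Y$. Both $q$ and $r$ are continuous. For $Z\subseteq\Spo{B}$ we write $\widetilde{Z}=q^{-1}(Z)$, and for $b\in B$ we write $D(b)=\{m\in\M\mid\nm{b}_m\neq0\}$. The following observation will be used twice:
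\begin{equation}\label{eq:clopen}
W_{a\leq b}\text{ and }W_{a<b}\text{ are open and closed subsets of }r^{-1}(D(b)).
\end{equation}
Indeed, their complements in $r^{-1}(D(b))$ are cut out by $W_{b<a}$ and $W_{b\leq a}$.

\begin{pro}\label{pro:proper}
The space $\Y$ is Hausdorff and $r$ is proper.
\end{pro}
\begin{proof}
Points with different images in $\M$ are separated. If $(v,m)\neq(v',m)$, then $v$ and $v'$ have the same support and different valuation rings. So for suitable $a,b$ one point lies in $W_{a\leq b}$ and the other in $W_{b<a}$.

Let $\U$ be an ultrafilter on $\Y$ whose image converges to $m\in\M$, and let $\fp=\ker m$. Let $w$ be the ultraproduct of the first coordinates. It is a valuation on $B$, bounded by $1$ on $B^+$, and $|a|_w\leq|b|_w$ if and only if $|a|_{v'}\leq|b|_{v'}$ for $\U$-almost all $(v',m')$. If $\nm{a}_m<\nm{b}_m$, the same inequality holds for almost all $m'$, hence for almost all $v'$. Thus
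\begin{equation}\label{eq:strict}
\nm{a}_m<\nm{b}_m\ \Longrightarrow\ |a|_w<|b|_w.
\end{equation}
In particular $|a|_w<|b|_w$ whenever $a\in\fp$ and $b\notin\fp$. It follows that setting $|b|_v=|b|_w$ for $b\notin\fp$, and $|b|_v=0$ for $b\in\fp$, defines a valuation $v$ with support $\fp$. It is bounded by $1$ on $B^+$, and \eqref{eq:strict} holds with $v$ in place of $w$. This means that $[m]$ is a vertical generization of $v$. Moreover $v$ is continuous: for $b,c\notin\fp$, the subgroup $\{a\mid|ac|_v<|b|_v\}$ contains the open subgroup $\{a\mid\nm{ac}_m<\nm{b}_m\}$. So $(v,m)\in\Y$.

Suppose that $(v,m)\in W_{a\leq b}$. Then $b\notin\fp$ and $|a|_w\leq|b|_w\neq0$, by definition if $a\notin\fp$ and by \eqref{eq:strict} otherwise. Hence $W_{a\leq b}\in\U$. The same argument applies to $W_{a<b}$, so $\U$ converges to $(v,m)$.
\end{proof}

The next two lemmas relate $\Y$ to test maps. We write $\Spa{R}^{\mathrm{cons}}$ for the compact Hausdorff space obtained by giving $\Spa{R}$ its constructible topology.

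\begin{lem}\label{lem:lift}
Let $\varphi:\Hub{B}\to\Hub{R}$ be a test map and let $\varpi\in R$ be a pseudo-uniformizer. For $z\in\Spa{R}$, let $\nm{\cdot}_z$ be the real-valued representative of $z^a$ with $\nm{\varpi}_z=1/2$. Then
\[
g:\Spa{R}^{\mathrm{cons}}\to\Y,\qquad z\mapsto(z\circ\varphi,\,\nm{\cdot}_z\circ\varphi)
\]
is continuous, and $q\circ g=\varphi^*$.
\end{lem}
\begin{proof}
For $f\in R$ and $\theta\geq0$, the set $\{\nm{f}_z<\theta\}$ is a union of rational subsets $\{|f^n|_z\leq|\varpi^l|_z\}$, and $\{\nm{f}_z>\theta\}$ is a union of rational subsets $\{|\varpi^l|_z\leq|f^n|_z\}$. So $r\circ g$ is continuous. Omitting $\varphi$ from the notation, we have
\begin{align*}
g^{-1}(W_{a\leq b})&=\bigcup_n\{|a|_z,|\varpi^n|_z\leq|b|_z\},\\
g^{-1}(W_{a<b})&=\bigcup_n\Big(\{|\varpi^n|_z\leq|b|_z\}\setminus\{|b|_z,|\varpi^n|_z\leq|a|_z\}\Big).
\end{align*}
Both are unions of constructible sets. The last claim is clear.
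\end{proof}

\begin{lem}\label{lem:field}
Let $y=(v,m)\in\Y$. There are a complete nonarchimedean field $(L_y,\nm{\cdot})$, an open and bounded valuation ring $L_y^+\subseteq L_y$, an element $t_y\in L_y$ of norm $1/2$, and a test map $\varphi_y:\Hub{B}\to(L_y,L_y^+)$ with the following properties:
\begin{enumerate}
\item The norm of $L_y$ pulls back to $m$, and the valuation defined by $L_y^+$ pulls back to $v$.
\item The image of $\varphi_y^*$ contains every point of which $q(y)$ is a vertical specialization.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\kappa$ be the fraction field of $B/\ker m$, with the valuation rings $O_v\subseteq O_m$ of $v$ and $m$. Let $L_y$ be the completion of $\kappa(t_y)$ for the Gauss norm $\nm{\sum a_nt_y^n}=\max_n\nm{a_n}_m2^{-n}$. The image $\overline{O}$ of $O_v$ in the residue field of $O_m$ is a valuation ring. Extend it to a valuation ring $\overline{O}'$ of the residue field of $L_y^\circ$, and let $L_y^+\subseteq L_y^\circ$ be the preimage of $\overline{O}'$. Then $L_y^+\cap\kappa=O_v$, which gives (1).

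The rings between $O_v$ and $O_m$ correspond to the primes of $\overline{O}$, and the points of $\mathrm{Spa}(L_y,L_y^+)$ correspond to the primes of $\overline{O}'$. Claim (2) holds because $\overline{O}\to\overline{O}'$ is faithfully flat.
\end{proof}

\subsection{The two topologies}
We can now describe the closed subsets of both spaces. The first statement is Theorem \ref{thm:main}(1).

\begin{thm}\label{thm:vclosed}
A subset $Z\subseteq\Spo{B}$ is v-closed if and only if it is stable under vertical specialization and $\widetilde{Z}$ is compactly closed in $\Y$.
\end{thm}
\begin{proof}
Suppose that the two conditions hold, and let $\varphi$ and $g$ be as in Lemma \ref{lem:lift}. The set $(\varphi^*)^{-1}(Z)=g^{-1}(\widetilde{Z})$ is compactly closed in the compact space $\Spa{R}^{\mathrm{cons}}$, so it is pro-constructible. All specializations in $\Spa{R}$ are vertical and preserve $z^a$, so this set is also stable under specialization. It is therefore closed \cite[Lemma 2.4]{Et}. By Lemma \ref{lem:test}, $Z$ is v-closed.

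Conversely, let $Z$ be v-closed. If $q(y)$ is a vertical specialization of a point of $Z$, then $(\varphi_y^*)^{-1}(Z)$ is closed and nonempty by Lemma \ref{lem:field}. It contains the unique closed point of $\mathrm{Spa}(L_y,L_y^+)$, so $q(y)\in Z$.

Let $K\subseteq\Y$ be compact and nonempty. Let $R\subseteq\prod_{y\in K}L_y$ be the ring of bounded families with the supremum norm, and let $R^+=\prod_{y\in K}L_y^+$. This is a complete Tate Huber pair with pseudo-uniformizer $\varpi=(t_y)_y$. For each $b\in B$ the function $\nm{b}$ is bounded on $K$, so the $\varphi_y$ define a ring map $\varphi:B\to R$ that sends $B^+$ to $R^+$. Let $\rho_K<1$ be the maximum of $\rho\circ r$ on $K$. The elements of $\varphi(I^n)$ have norm at most $\rho_K^n$, so $\varphi$ is continuous and is a test map.

Consider the associated map $g$. The projection $R\to L_y$ and the valuation ring $L_y^+$ define a point $z_y$ with $g(z_y)=y$. So the image of $g$ contains $K$. By Lemma \ref{lem:test} the set $E=g^{-1}(\widetilde{Z})$ is closed in $\Spa{R}$, hence compact for the constructible topology. We conclude that $\widetilde{Z}\cap K=g(E)\cap K$ is compact.
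\end{proof}

\begin{pro}\label{pro:oclosed}
A subset $Z$ is closed in $\Spo{B}$ if and only if it is stable under vertical specialization and $\widetilde{Z}$ is closed in $\Y$.
\end{pro}
\begin{proof}
The conditions are necessary because $q$ is continuous. Assume that they hold, and let $x=(v,[m])$ lie in the closure of $Z$. Let $F\subseteq B$ be finite and let $\epsilon>0$. The set $N$ of Lemma \ref{lem:rescale}, together with the finitely many classical localizations that contain $x$ and have both entries in $F$, defines a neighborhood of $x$. This neighborhood meets $Z$. After rescaling, we obtain a point $y_{F,\epsilon}\in\widetilde{Z}$ such that:
\begin{enumerate}[a)]
\item its seminorm differs from $m$ by less than $\epsilon$ on $F$;
\item it lies in $W_{a\leq b}$ whenever $a,b\in F$ and $|a|_v\leq|b|_v\neq0$.
\end{enumerate}
By a), the net $r(y_{F,\epsilon})$ converges to $m$. By Proposition \ref{pro:proper}, the net $y_{F,\epsilon}$ has a cluster point $(v',m)$, which lies in the closed set $\widetilde{Z}$. By b) and \eqref{eq:clopen}, $|a|_v\leq|b|_v\neq0$ implies $|a|_{v'}\leq|b|_{v'}$. As $v$ and $v'$ both have support $\ker m$, the valuation $v'$ is a vertical generization of $v$. So $x$ is a vertical specialization of $(v',[m])\in Z$, and $x\in Z$.
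\end{proof}

\subsection{The criterion}
It remains to remove the valuations of higher rank.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that $\Hub{B}$ is olivine, and let $C\subseteq\M$ be invariant and compactly closed. The set $Z=q(r^{-1}(C))$ is stable under vertical specialization, and $\widetilde{Z}=r^{-1}(C)$ by invariance. By Theorem \ref{thm:vclosed}, $Z$ is v-closed, so it is closed in $\Spo{B}$. Hence $r^{-1}(C)$ is closed. Since $r$ is closed and surjective, $C$ is closed.

Conversely, suppose that all invariant compactly closed subsets of $\M$ are closed, and let $Z$ be v-closed. By Theorem \ref{thm:vclosed} and Proposition \ref{pro:oclosed}, it suffices to show that the compactly closed set $\widetilde{Z}$ is closed. Let $y=(v,m)\notin\widetilde{Z}$. The fiber $r^{-1}(m)$ is compact, so $\widetilde{Z}\cap r^{-1}(m)$ is closed. We can therefore find a finite intersection $W$ of sets $W_{a_j\leq b_j}$ and $W_{a_j<b_j}$ with
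\[
y\in W,\qquad W\cap\widetilde{Z}\cap r^{-1}(m)=\emptyset.
\]
Let $D=D(\prod_jb_j)$. By \eqref{eq:clopen}, $W\cap\widetilde{Z}$ is compactly closed in $r^{-1}(D)$. The map $r^{-1}(D)\to D$ is proper, so Proposition \ref{pro:cg}(1) and (2) show that
\[
C=r(W\cap\widetilde{Z})\cup(\M\setminus D)
\]
is compactly closed in $\M$. It is invariant, since $W$, $\widetilde{Z}$ and $D$ are stable under rescaling. So $C$ is closed. As $m\notin C$, the set $W\setminus r^{-1}(C)$ is an open neighborhood of $y$ disjoint from $\widetilde{Z}$.
\end{proof}

The following proposition contains Theorem \ref{thm:main}(3). We write $B\langle T\rangle^+$ for the integral closure of $B^+\langle T\rangle$ in $B\langle T\rangle$.

\begin{pro}\label{pro:stable}
The following are equivalent:
\begin{enumerate}
\item $\M$ is compactly generated.
\item Every complete Huber pair $\Hub{A}$ topologically of finite type over $\Hub{B}$ is olivine.
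\item $(B\langle T\rangle,B\langle T\rangle^+)$ is olivine.
\end{enumerate}
\end{pro}
\begin{proof}
For $\Hub{A}$ as in (2), a finitely generated $B$-subalgebra is dense in $A$, and $A^+$ is open. So $A$ is generated by the image of $B$, by $A^+$ and by finitely many elements. Thus (1) implies (2), by Lemma \ref{lem:control}(ii) and Theorem \ref{thm:main}(2). Clearly (2) implies (3).

Assume (3), and let $\M'$ be the Berkovich spectrum of $(B\langle T\rangle,B\langle T\rangle^+)$. On the invariant open set $O=\{0<\nm{T}<1\}\subseteq\M'$, define a continuous map $\nu:O\to\M$ by rescaling so that $\nm{T}=1/2$ and then restricting to $B$. It has a section $\sigma$ given by
\[
\Big\lVert\sum_nb_nT^n\Big\rVert_{\sigma(m)}=\max_n\nm{b_n}_m2^{-n}.
\]
Almost all $b_n$ lie in $B^+$, so the right side is a uniform limit of continuous functions of $m$. Hence $\sigma$ is continuous. Let $C\subseteq\M$ be compactly closed. By Proposition \ref{pro:cg}, the invariant set $C'=\nu^{-1}(C)\cup(\M'\setminus O)$ is compactly closed. It is closed by Theorem \ref{thm:main}(2), and so is $C=\sigma^{-1}(C')$.
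\end{proof}

\section{Countability conditions}
\subsection{Generators and transcendence degree}
\begin{proof}[Proof of Theorem \ref{thm:countable}]
Under the hypothesis of (1), Lemma \ref{lem:control}(i) with $\fa=0$ shows that $\M$ is compactly generated. We conclude by Theorem \ref{thm:main}(2).

For (2), let $\fp$ be an open prime and write $\kappa=\kappa(\fp)$ and $k=\kappa^+(\fp)$. Every nonarchimedean absolute value on $\kappa$ that is trivial on $k$ defines a point of $\M$. Choose elements $(T_\lambda)_{\lambda\in\Lambda}$ of $B$ whose images form a transcendence basis of $\kappa/k$, and suppose that $\Lambda$ is uncountable. Fix an index $0\in\Lambda$, and let $O=\{\nm{T_0}>1\}\subseteq\M$. For $n\geq1$ put
\[
C_n=\{m\in O\mid\nm{T_\lambda}_m<\nm{T_0}_m^n\text{ for at most $n$ indices }\lambda\in\Lambda\}.
\]
Each $C_n$ is invariant. It is closed in $O$, since its complement is a union of sets defined by $n+1$ strict inequalities. We claim that
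\[
C=(\M\setminus O)\cup\bigcup_{n\geq1}C_n
\]
is compactly closed and not closed. By Theorem \ref{thm:main}(2), this shows that $\Hub{B}$ is not olivine.

Let $K\subseteq O$ be compact. There is $\theta>1$ with $\nm{T_0}\geq\theta$ on $K$, and for each $\lambda$ there is $c_\lambda\in\N$ with $\nm{T_\lambda}<\theta^{c_\lambda}$ on $K$. As $\Lambda$ is uncountable, some value $c$ is taken by infinitely many $c_\lambda$. Then $K\cap C_n=\emptyset$ for $n\geq c$. So $\bigcup_nC_n$ is compactly closed in $O$, and $C$ is compactly closed in $\M$ by Proposition \ref{pro:cg}(2).

Give $k(T_\lambda)_{\lambda\in\Lambda}$ the Gauss norm that is trivial on $k$ and has $\nm{T_0}=2$ and $\nm{T_\lambda}=1$ for $\lambda\neq0$. Extend it to the algebraic extension $\kappa$. This defines a point $m\notin C$. Let $F\subseteq B$ be finite. There is a finite set $\Lambda_F\subseteq\Lambda$, containing $0$, such that the image of $F$ lies in the algebraic closure $\kappa_F$ of $k(T_\lambda)_{\lambda\in\Lambda_F}$ in $\kappa$. Let $n$ be the cardinality of $\Lambda_F$. The $T_\lambda$ with $\lambda\notin\Lambda_F$ form a transcendence basis of $\kappa/\kappa_F$. Take the Gauss extension of $m|_{\kappa_F}$ that gives all of them the norm $2^n$, and extend it to $\kappa$. The resulting point lies in $C_n$ and agrees with $m$ on $F$. So $m$ is in the closure of $C$, which proves the claim.

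The assertion on polynomial rings follows from (1), and from (2) with $\fp=0$.
\end{proof}

\subsection{Discrete fields}
Over an uncountable field $k$, even $k(T)$ is not countably generated as an algebra, so Theorem \ref{thm:families}(1) needs a further argument. We follow the strategy of \cite{Poi}, which is to descend to a countable subfield. We include a proof because we need infinitely many variables.

\begin{pro}\label{pro:frechet}
Let $k$ be a discrete field of characteristic $p$, and let $k[\underline{T}]$ be a polynomial ring in countably many variables. Then $\M(k[\underline{T}],k)$ is Fr\'echet--Urysohn.
\end{pro}
\begin{proof}
We first show that every point $m$ admits a countable subfield $k_m\subseteq k$ with the following property. If $k_m\subseteq\ell\subseteq k$ is a subfield and $\lambda_1,\dots,\lambda_n\in k$ are linearly independent over $\ell$, then
\begin{equation}\label{eq:defined}
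\Big\lVert\sum_j\lambda_jf_j\Big\rVert_m=\max_j\nm{f_j}_m\quad\text{for all }f_1,\dots,f_n\in\ell[\underline{T}].
\end{equation}
Write $k[\underline{T}]$ as a countable increasing union of $k$-subspaces $P$, each spanned by finitely many monomials. Since $m$ is trivial on $k$, the balls $\{f\in P\mid\nm{f}_m\leq\theta\}$ form a finite chain of subspaces of $P$. Choose a basis $(e_l)$ of $P$ such that each ball is spanned by part of this basis. Then $\nm{\sum_l\mu_le_l}_m=\max_{\mu_l\neq0}\nm{e_l}_m$ for $\mu_l\in k$. Let $k_m$ be generated by the coefficients of these bases, for all $P$.

Given the $f_j$, choose $P$ containing them. The $e_l$ form an $\ell$-basis of $P\cap\ell[\underline{T}]$, so $f_j=\sum_l\mu_{jl}e_l$ with $\mu_{jl}\in\ell$. The coefficient $\sum_j\lambda_j\mu_{jl}$ is nonzero exactly when some $\mu_{jl}$ is. This proves \eqref{eq:defined}.

Now let $m$ lie in the closure of a subset $E$. For a countable subfield $\ell\subseteq k$, the space $\M(\ell[\underline{T}],\ell)$ is metrizable. Put $\ell_0=k_m$. Given $\ell_n$, choose a countable set $E_n\subseteq E$ such that, after restriction to $\ell_n[\underline{T}]$, the point $m$ lies in the closure of $E_n$. Let $\ell_{n+1}$ be the countable field generated by $\ell_n$ and the $k_{m'}$ with $m'\in E_n$. Finally, let $\ell=\bigcup_n\ell_n$.

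Every finite subset of $\ell[\underline{T}]$ lies in some $\ell_n[\underline{T}]$. So after restriction to $\ell[\underline{T}]$, the point $m$ lies in the closure of $\bigcup_nE_n$. By metrizability, a sequence in $\bigcup_nE_n$ converges to $m$ pointwise on $\ell[\underline{T}]$. Formula \eqref{eq:defined} holds over $\ell$ for $m$ and for every term of this sequence. Hence the sequence converges to $m$ on all of $k[\underline{T}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}(1)]
The condition is necessary by Theorem \ref{thm:countable}(2). Suppose that $\underline{T}$ is a countable transcendence basis of $K/k$. Restriction identifies $\M(k(\underline{T}),k)$ with a subspace of $\M(k[\underline{T}],k)$. By Proposition \ref{pro:frechet} it is Fr\'echet--Urysohn, hence compactly generated. Since $K$ is integral over $k(\underline{T})$, Lemma \ref{lem:control}(ii) shows that $\M(K,k)$ is compactly generated. We conclude by Theorem \ref{thm:main}(2).
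\end{proof}

\subsection{Noetherian rings of definition}
\begin{proof}[Proof of Theorem \ref{thm:families}(2)]
The primes of $\overline{B}$ are the open primes of $B$, and for these $\kappa^+(\fp)$ is countable. If $\Hub{B}$ is olivine, then each $\kappa(\fp)$ is countable by Theorem \ref{thm:countable}(2). The reduced ring $\overline{B}$ embeds in a finite product of such fields, so it is countable.

Conversely, suppose that $\overline{B}$ is countable, and take $B_0$ Noetherian. Let $\fa_1$ be the kernel of $B\to\overline{B}$, and let $\fa_2$ be the ideal of elements killed by a power of $I$. A point of $\M$ that vanishes on $I$ lies in $V(\fa_1)$, and any other point lies in $V(\fa_2)$. By Lemma \ref{lem:control}(i), $V(\fa_1)$ is compactly generated.

Let $B'=B/\fa_2$ and let $B_0'$ be the image of $B_0$ in $B'$. Since $I$ is finitely generated, no nonzero element of $B'$ is killed by a power of $I$. By continuity of multiplication, $B'$ is the union of the $B_0$-modules $P_n=\{b\in B'\mid I^nb\subseteq B_0'\}$. Multiplication by a finite set of generators of $I^n$ embeds $P_n$ in a finite direct sum of copies of $B_0'$, so $P_n$ is finitely generated. Thus $B'$ is countably generated over $B_0$, and Lemma \ref{lem:control}(i) applies to $V(\fa_2)$ as well. By Proposition \ref{pro:cg}(3), $\M=V(\fa_1)\cup V(\fa_2)$ is compactly generated, so $\Hub{B}$ is olivine.
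\end{proof}

\section{Huber pairs attached to zero-dimensional spaces}
\subsection{$\N$-compact spaces}
The following class of spaces is classical in general topology, where it is usually introduced as the class of closed subspaces of powers of $\N$. We only use the description below.

\begin{defi}\label{defi:Ncompact}
Let $X$ be a Hausdorff space with a basis of clopen sets. It is \textit{$\N$-compact} if an ultrafilter $\xi$ of the Boolean algebra of clopen sets converges as soon as every continuous $f:X\to\N$ is constant on some member of $\xi$.
\end{defi}

\begin{lem}\label{lem:Ncompact}
A product of two $\N$-compact spaces is $\N$-compact. A Hausdorff space of cardinality at most $2^{\aleph_0}$ with a single non-isolated point is $\N$-compact.
\end{lem}
\begin{proof}
Let $\xi$ satisfy the hypothesis in Definition \ref{defi:Ncompact}. On a product, the two projections of $\xi$ satisfy it too. They converge, so $\xi$ converges.

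In the second case, suppose that $\xi$ does not converge. Then it contains no singleton, and it contains a clopen set $D$ avoiding the non-isolated point. All subsets of $D$ are clopen. Identify $D$ with a subset of $\{0,1\}^\N$, and let $e\in\{0,1\}^\N$ be determined by $\{d\in D\mid d_n=e_n\}\in\xi$ for all $n$. Put $f(d)=\min\{n\mid d_n\neq e_n\}$ on $D\setminus\{e\}$, and $f=0$ elsewhere. This continuous function is not constant on any member of $\xi$, a contradiction.
\end{proof}

Fix an $\N$-compact space $X$ and let $\M=\M(B_X,B_X^+)$. For a continuous $f:X\to\N$, the function $T^f$ lies in $B_X^+$ and is a unit of $B_X$. Moreover, $B_X$ is the localization of $B_X^+$ at these elements. For $(x,\tau)\in X\times(0,1]$, define $m_{x,\tau}\in\M$ by
\[
\nm{b}_{x,\tau}=\tau^{\mathrm{ord}_Tb(x)}\ \text{ if }b(x)\neq0,\qquad\nm{b}_{x,\tau}=0\ \text{ if }b(x)=0.
\]
This gives a continuous map $X\times(0,1]\to\M$, with $m_{x,\tau}^s=m_{x,\tau^s}$.

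\begin{lem}\label{lem:BX}
This map identifies $X\times(0,1)$ with the open subspace $\{\nm{T}<1\}$ of $\M$. The complement $\M_1$ is compact, and $\nm{T^f}=1$ on $\M_1$ for every continuous $f:X\to\N$.
\end{lem}
\begin{proof}
For $m\in\M$, the clopen sets $U$ with $\nm{1_U}_m=1$ form an ultrafilter $\xi$. Two functions that agree on a member of $\xi$ have the same seminorm.

Suppose that $f$ is not constant on any member of $\xi$. Then $\{f\geq n\}\in\xi$ for all $n$, and $f^2\geq nf$ on this set. Since $m$ is bounded by $1$ on $B_X^+$ and $T^{f^2}$ is a unit, we get
\[
0<\nm{T^{f^2}}_m\leq\nm{T^f}_m^n\quad\text{for all }n.
\]
So $\nm{T^f}_m=1$. As $\{f\geq1\}\in\xi$, we have $\nm{T^f}_m\leq\nm{T}_m$, and so $\nm{T}_m=1$ too. If instead $f$ equals a constant $n$ on a member of $\xi$, then $\nm{T^f}_m=\nm{T}_m^n$. It follows that $\nm{T^f}=1$ on $\M_1$ for all $f$. Hence $\M_1$ is a closed subset of $[0,1]^{B_X}$, and it is compact.

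If $\nm{T}_m=\tau<1$, the same discussion shows that every $f$ is constant on a member of $\xi$. So $\xi$ converges to a point $x$, and $m$ factors through evaluation at $x$. By the ultrametric inequality, $m=m_{x,\tau}$. The pair $(x,\tau)$ depends continuously on $m$, because the functions $\nm{1_U}$ and $\nm{T}$ are continuous.
\end{proof}

\begin{pro}\label{pro:BX}
The pair $(B_X,B_X^+)$ is olivine if and only if $X$ is compactly generated.
\end{pro}
\begin{proof}
We apply Theorem \ref{thm:main}(2). If $Z\subseteq X$ is compactly closed, then $(Z\times(0,1))\cup\M_1$ is invariant and compactly closed by Proposition \ref{pro:cg}. When the pair is olivine this set is closed, so $Z$ is closed.

Conversely, let $X$ be compactly generated, and let $C\subseteq\M$ be invariant and compactly closed. Then $C\cap\M_1$ is closed. The rest of $C$ has the form $Z\times(0,1)$, where $Z$ is compactly closed and hence closed in $X$. It remains to show that if a net $(x_\alpha,\tau_\alpha)$ in $Z\times(0,1)$ converges to $m\in\M_1$, then $m\in C$.

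The image of $\{x_\alpha\}\times[1/2,1]$ is compact, so $m_{x_\alpha,1}\in C\cap\M_1$. Given $b\in B_X$, let $f=|\mathrm{ord}_Tb|$ where $b\neq0$, and let $f=0$ elsewhere. Then
\[
\tau_\alpha^{f(x_\alpha)}\nm{b}_{x_\alpha,\tau_\alpha}\leq\nm{b}_{x_\alpha,1}\leq\tau_\alpha^{-f(x_\alpha)}\nm{b}_{x_\alpha,\tau_\alpha},
\]
and $\tau_\alpha^{f(x_\alpha)}$ converges to $\nm{T^f}_m=1$. So $m_{x_\alpha,1}$ also converges to $m$, and $m\in C\cap\M_1$.
\end{proof}

\subsection{An undecidable pair}
For an infinite set $J$, the \textit{fan} $S_J$ is $(J\times\N)\cup\{\infty\}$. The points of $J\times\N$ are isolated, and the sets $V_h=\{\infty\}\cup\{(j,n)\mid n\geq h(j)\}$, for $h:J\to\N$, form a basis of neighborhoods of $\infty$. Each \textit{column} $(\{j\}\times\N)\cup\{\infty\}$ is compact, and every compact subset lies in finitely many columns. A subset is closed if it is closed in every column, so fans are compactly generated.

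The \textit{bounding number} $\mathfrak{b}\geq\aleph_1$ is the least size of a family of functions $\N\to\N$ that no single function eventually dominates. The next result is from \cite{Gru}. We recall the short argument.

\begin{lem}\label{lem:fan}
The space $X=S_\N\times S_{\omega_1}$ is compactly generated if and only if $\mathfrak{b}>\aleph_1$.
\end{lem}
\begin{proof}
Write $o=(\infty,\infty)$. If $(f_\alpha)_{\alpha<\omega_1}$ is an unbounded family, let $Z$ be the set of all points $((n,f_\alpha(n)),(\alpha,n))$. It meets every compact set in a finite set. Given a neighborhood $V_g\times V_h$ of $o$, there is $\alpha$ with $f_\alpha(n)>g(n)$ for infinitely many $n$. Any such $n\geq h(\alpha)$ gives a point of $Z$ in this neighborhood. So $Z$ is compactly closed and not closed.

Suppose that $\mathfrak{b}>\aleph_1$, and let $Z$ be compactly closed. It is closed in every horizontal or vertical slice of $X$, and every point other than $o$ lies in an open slice. So we only need to show that if $o\notin Z$, then $o\notin\overline{Z}$. After intersecting $Z$ with a clopen neighborhood of $o$, we may assume that it misses the two slices through $o$. Then it meets each product of two columns in a compact set of isolated points, that is, in a finite set. For each $n$ and $\alpha$, choose $N_\alpha(n)$ larger than $i$ and $j$ for all points $((n,i),(\alpha,j))\in Z$. Choose $g$ that eventually dominates every $N_\alpha$, and let $h(\alpha)$ bound the finitely many values $N_\alpha(n)$ that exceed $g(n)$. Then $N_\alpha(n)\leq\max(g(n),h(\alpha))$ for all $n$ and $\alpha$, so $V_g\times V_h$ misses $Z$.
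\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
The first claim is Proposition \ref{pro:BX}. By Lemma \ref{lem:Ncompact} it applies to $X=S_\N\times S_{\omega_1}$, and Lemma \ref{lem:fan} gives the second claim. Finally, $\mathfrak{b}=\aleph_1$ under the continuum hypothesis, while $\mathfrak{b}>\aleph_1$ under Martin's axiom with $2^{\aleph_0}>\aleph_1$. Both assumptions are consistent relative to ZFC; see \cite{Bla}.
\end{proof}

\subsection{Sharpness of the hypotheses}
\begin{exa}\label{exa:converse}
Let $k$ be an uncountable field of characteristic $p$. The pair $(k(T),k)$ is olivine by Theorem \ref{thm:families}(1). The elements integral over a given countably generated $k$-subalgebra of $k(T)$ have their poles in a fixed countable set, so they do not exhaust $k(T)$. Thus the converse of Theorem \ref{thm:countable}(1) fails.

Let $u\in\beta\N\setminus\N$ and let $X=\N\cup\{u\}\subseteq\beta\N$, which is $\N$-compact by Lemma \ref{lem:Ncompact}. Every infinite subset of $\N$ has an infinite subset that does not belong to the ultrafilter $u$, and such a set is closed and discrete in $X$. So all compact subsets of $X$ are finite, and $X$ is not compactly generated. Hence $(B_X,B_X^+)$ is not olivine, although $B_X$ is a localization of $B_X^+$ and so $\kappa(\fp)=\kappa^+(\fp)$ for all $\fp$. Thus the converse of Theorem \ref{thm:countable}(2) fails.
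\end{exa}

The last example shows that the word ``invariant'' cannot be dropped from Theorem \ref{thm:main}(2).

\begin{exa}
Let $u\in\beta\N\setminus\N$ and let $B^+=B_{\beta\N}^+$. Let $B\subseteq B_{\beta\N}$ be the discrete ring obtained from $B^+$ by inverting $T^{1_U}$ for all clopen sets $U$ with $u\notin U$. As in Lemma \ref{lem:BX}, the locus $\{\nm{T}<1\}$ in the compact space $\M(B^+,B^+)$ is $\beta\N\times[0,1)$. The space $\M=\M\Hub{B}$ is the complement of $(\beta\N\setminus\{u\})\times\{0\}$ in $\M(B^+,B^+)$. Put $o=(u,0)$.

Let $C\subseteq\M$ be invariant and compactly closed. The space $\M\setminus\{o\}=\{\nm{T}\neq0\}$ is locally compact, so $C\setminus\{o\}$ is closed in it. In particular $C\cap(\beta\N\times(0,1))=Z\times(0,1)$ with $Z$ closed. If $o$ lies in the closure of $C\setminus\{o\}$, then $u\in Z$, and compactness of $\{u\}\times[0,1/2]$ gives $o\in C$. So $C$ is closed, and $\Hub{B}$ is olivine.

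On the other hand, $o$ lies in the closure of $E=\{(n,2^{-n})\mid n\geq1\}$. Every infinite subset of $E$ accumulates in $\M(B^+,B^+)$ at some point $(u',0)$ with $u'\neq u$, so it lies in no compact subset of $\M$. Hence $E$ is compactly closed and not closed. By Proposition \ref{pro:stable}, the closed unit disc over the olivine pair $\Hub{B}$ is not olivine.
\end{exa}

\end{document}
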